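\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ld}{\operatorname{Ld}}

\begin{document}

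\title[Algebraicity of obstructions]{Algebraicity of the obstructions to
deforming K\"ahler manifolds of maximal Albanese dimension and their
holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kuranishi space of a compact K\"ahler manifold of maximal
Albanese dimension is an algebraic germ, even when the manifold or its
deformations are not algebraic. Up to a smooth factor, it is a germ of a
scheme of finite type over $\Q$. The same holds for such a manifold together
with a closed subspace, and for every holomorphic map between two such
manifolds.
\end{abstract}

\maketitle

\noindent{\bf Keywords.} Obstruction Theory, Kuranishi Spaces, Functors of
Artin Rings, Complex Tori, Algebraization.

\section{Introduction}

The obstructions to deforming a compact complex manifold, or a holomorphic
map, are collected in the Kuranishi map. This is a holomorphic germ from the
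space of first order deformations to an obstruction space, and its zero locus
is the Kuranishi space. Equivalently, let $\Art$ be the category of local
Artinian $\C$-algebras with residue field $\C$. The Kuranishi map decides, for
each surjection $A'\to A$ in $\Art$, which deformations over $A$ lift to $A'$.

In the K\"ahler case, Hodge theory restricts the \emph{values} of this map.
S.~Bloch \cite{Bl} introduced the semiregularity map for this purpose.
D.~Iacono \cite{Ia} constructed one for holomorphic maps with fixed codomain,
and showed that its kernel contains every obstruction. Results of the same
kind for sheaves are in \cite{Pr} and \cite{BLM}. When the semiregularity map
is not injective, these theorems leave open what kind of \emph{function} the
Kuranishi map is. In particular, one would like to know whether the remaining
equations can be taken to be algebraic.

This is a real restriction: H.~Whitney \cite{Wh} found analytic germs that
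are not isomorphic to any algebraic one. The answer is positive if the
Kuranishi space has an isolated singularity \cite{Ar,El}. It is also positive
for a manifold with an ample line bundle that extends to all deformations. In
that case the Kuranishi space is, up to a smooth factor, a germ of a Hilbert
scheme, hence of a scheme of finite type over $\Q$. Conversely, R.~Vakil
\cite{Va} showed that all singularity types of such schemes occur.

The Hilbert scheme argument fails as soon as there are non-projective
deformations, even if the manifold itself is projective. Moreover, C.~Voisin
\cite{Vo} constructed blow-ups of complex tori that have no projective
deformation at all.

We settle the question for manifolds of \emph{maximal Albanese dimension},
that is, those whose Albanese map is generically finite onto its image. This
class is bimeromorphically invariant. It contains the resolutions of all
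subvarieties of complex tori and of their finite covers, and in particular the
examples just mentioned. Its behaviour in families is studied in \cite{Ca}.
Our main result is the following (Corollary~\ref{cor:main}).

\begin{mainthm}
Let $X$ and $Y$ be compact K\"ahler manifolds of maximal Albanese dimension,
$Z\subset X$ a closed complex subspace and $\varphi:X\to Y$ a holomorphic map.
\begin{enumerate}
\item The Kuranishi spaces of $X$, of the pair $(X,Z)$ and of $\varphi$ are
algebraic germs. Up to a smooth factor, each is a germ of a scheme of finite
type over $\Q$.
\item The Kuranishi space of $\varphi$ with fixed codomain is an algebraic
germ.
\end{enumerate}
\end{mainthm}

All spaces carry their possibly non-reduced structure. Thus, in this class,
transcendental deformations produce no singularity beyond those in Vakil's
theorem. We make no minimality assumption. Good minimal models exist
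\cite{DH}, but passing to one changes the Kuranishi space, and we do not use
them. We do not settle the question for arbitrary compact K\"ahler manifolds;
Remark~\ref{rem:end} says where the proof stops.

The proof turns algebraicity into the vanishing of certain obstructions. Each
derivation $\delta$ of the field $\C$ defines a square zero extension
$A^\delta\to A$ of each $A\in\Art$. In Section~\ref{sec:twist} we show that a
germ is algebraic if it is unobstructed along these extensions at all of its
points. In Section~\ref{sec:proof} we lift deformations along them. The lift
is first defined separately on the completed local ring of each point, by
discontinuous operations. The main step is to prove that these formal lifts
are the Taylor expansions of a holomorphic one.

We borrow several ideas. Trivializing a germ by flows is classical \cite{Ep}.
Lemma~\ref{lem:ueno} is a variant of Ueno's theorem on subvarieties of tori
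\cite[\S10]{Ue}, proved by the jet method of Campana, Fujiki and
Pillay--Ziegler (see \cite{PZ}). Lemma~\ref{lem:manin} is the logarithmic
derivative of Manin and Buium \cite{Ma,Bu}.

\section{Notation}

Manifolds are compact, complex and connected, and $\Theta$ denotes the tangent
sheaf. If $u$ is a holomorphic function of given coordinates, $u_y$ is its
Taylor series at $y$. A derivation of a field acts on power series over that
field coefficient by coefficient.

A germ $K$ of complex space is \emph{algebraic} if it is isomorphic to a germ
of a scheme of finite type over $\C$. Let $k\subset\C$ be a subfield. We say
that $K$ is \emph{stably defined over $k$} if some $K\times(\C^q,0)$ is
isomorphic to the germ of $S_\C$ at a complex point, with $S$ of finite type
over $k$. Such a germ is algebraic. Indeed, choose regular functions on $S_\C$
that agree to first order with the coordinates of $\C^q$; by the implicit
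function theorem, their zero locus projects isomorphically onto $K$.

By Popescu's theorem \cite{Po}, the ring $P=\C\{x_1,\dots,x_N\}$ is a filtered
colimit of smooth $k$-algebras. Hence its module $\Omega_{P/k}$ of abstract
(not continuous) differentials is flat. A finite $P$-module is
\emph{$\p$-coprimary} if $\p$ is its only associated prime. Every finite
$P$-module embeds in a direct sum of coprimary quotients, one for each
associated prime.

For a complex torus $T=V/\Lambda$ we set
\[
H=\Lambda\otimes\C,\qquad F=\ker(H\to V),\qquad G=H/\Lambda .
\]
Then $H=F\oplus\overline F$, and $G\to T$ is an affine bundle with fibre $F$.
The corresponding objects for a subtorus or a subquotient $B$ are written
$\Lambda_B,H_B,F_B,G_B$. If $T$ is an abelian variety, $G$ is its universal
vector extension, and we give it this algebraic structure. For $A\in\Art$,
every direct summand $F_A\subset H\otimes A$ lifting $F$ defines a deformation
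\[
T_A=\bigl((H\otimes A)/F_A\bigr)/\Lambda
\]
of $T$. The symbol $T_A$ always denotes a deformation of this form.

\section{The twisted extensions}\label{sec:twist}

Let $\delta\in\Der(\C)$ be a derivation of the field $\C$. For a $\C$-algebra
$R$, let $R^\delta$ be the ring $R[\eps]$, with $\eps^2=0$, endowed with the
$\C$-algebra structure
\[
\C\longrightarrow R[\eps],\qquad c\longmapsto c-\eps\,\delta(c).
\]
It is flat over $\C[\eps]$ and $R^\delta/(\eps)=R$. If $R=\C[[t]]/I$, then
\begin{equation}\label{eq:twist}
R^\delta=\C[[t]][\eps]\big/\bigl(u+\eps\,\delta u:\ u\in I\bigr),
\end{equation}
and the ring inclusion $R\subset R^\delta$ becomes $u\mapsto u+\eps\,\delta u$.

\begin{exa}
A flat scheme over $A$ always lifts to $A^\delta$, by base change along the
ring inclusion $A\subset A^\delta$. This construction is not available for a
complex space, since $\delta$ does not preserve convergent series.
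\end{exa}

Let $k\subset\C$ be a subfield, $\p$ a prime of $P=\C\{x_1,\dots,x_N\}$, and
$L$ the fraction field of $P/\p$. Taylor expansion at the generic point of
$V(\p)$ is the homomorphism
\[
\tau:P\longrightarrow L[[v]],\qquad
\tau(u)=\sum_\nu(\de^\nu u\bmod\p)\,\frac{v^\nu}{\nu!}.
\]
The \emph{test derivations} $P\to L[[v]]$ are the maps $\tau\circ\de/\de x_i$
and the maps $\de\circ\tau$, for $\de\in\Der_k(L)$.

\begin{lem}\label{lem:test}
Let $M$ be a $\p$-coprimary $P$-module. Then $M\to M\otimes_PL[[v]]$ is
injective. If all test derivations send an element of $M\otimes_P\Omega_{P/k}$
to zero in $M\otimes_PL[[v]]$, then this element is zero.
\end{lem}

\begin{proof}
Since $V(\p)$ is generically smooth, a regular system of parameters of $P_\p$
has a Jacobian matrix of maximal rank over $L$. So $\tau$ maps it to part of a
regular system of parameters, and $P_\p\to L[[v]]$ is faithfully flat. Now $M$
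embeds in $M_\p$, which has finite length. By Krull's intersection theorem,
$M$ embeds in $M\otimes_PR$, where $R=L[[v]]/(v)^m$ and $m$ is large. By
flatness, $M\otimes\Omega_{P/k}$ embeds in
$(M\otimes R)\otimes_R(R\otimes\Omega_{P/k})$.

The module $R\otimes\Omega_{P/k}$ is flat over a local Artinian ring, hence
free, and the test derivations define linear forms on it. Their reductions
have zero common kernel on $L\otimes\Omega_{P/k}$, by the Jacobian condition
and the exact sequence
\[
(\p/\p^2)\otimes L\longrightarrow L\otimes\Omega_{P/k}
\longrightarrow\Omega_{L/k}\longrightarrow0 .
\]
By Nakayama's lemma, they generate the dual of every direct summand of finite
rank. The second assertion follows.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $(K,0)$ be a germ of complex space and $\cD\subset\Der(\C)$ a vector
subspace of finite codimension. Suppose that, for all $y\in K$ near $0$, all
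$\delta\in\cD$ and all $A\in\Art$, every $\C$-algebra homomorphism
$\cO_{K,y}\to A$ lifts to $A^\delta$. Then $(K,0)$ is stably defined over a
countable field $k$. If $\cD=\Der(\C)$, we can take $k=\Q$.
\end{prop}

\begin{proof}
Let $K\subset\C^N$ be defined by $f=(f_1,\dots,f_r)$. Let
$\mathcal N\subset\cO^r$ be the submodule generated by the vectors
$\de f/\de x_i$ and by the $f_j\cO^r$. Apply the hypothesis to
$A=\cO_{K,y}/\m_y^m$. A lift has the form $x_i\mapsto x_i+\eps\xi_i$, so
\eqref{eq:twist} gives
\begin{equation}\label{eq:jac}
\delta(f_y)\in\widehat{\mathcal N}_y+\m_y^m\,\widehat\cO_y^{\,r}.
\end{equation}
The annihilator $\cD^\perp\subset\Omega_{\C/\Q}$ is finite dimensional. Choose
a countable field $k$ such that $\cD^\perp$ lies in the span of $dk$, with
$k=\Q$ if $\cD=\Der(\C)$. By linear algebra, each $\delta\in\Der_k(\C)$ agrees
on any given finite set of numbers with an element of $\cD$. Hence
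\eqref{eq:jac} holds for all $\delta\in\Der_k(\C)$.

We claim that $df=0$ in $(P^r/\mathcal N_0)\otimes\Omega_{P/k}$. By flatness
and Lemma~\ref{lem:test}, it suffices to prove that
\begin{equation}\label{eq:gen}
\de(\tau f)\in L[[v]]\cdot\tau(\mathcal N_0)
\end{equation}
for every associated prime $\p$ of $P^r/\mathcal N_0$ and every
$\de\in\Der_k(L)$. We can work modulo $(v)^m$. Let $R_0\subset P/\p$ be the
$k$-algebra generated by the coefficients of $\tau f$ of order at most $m$,
and let $L_0$ be its fraction field. Since $R_0$ is countable, evaluation at a
very general point $y\in V(\p)$ embeds $L_0$ in $\C$. Every $k$-derivation of
$L_0$ extends to $\C$, so it satisfies \eqref{eq:gen} modulo $(v)^m$, by
\eqref{eq:jac}. The restriction of $\de$ to $L_0$ is an $L$-linear combination
of such derivations. This proves the claim.

Thus there is an identity
\begin{equation}\label{eq:df}
df=\sum_i\frac{\de f}{\de x_i}\,\omega_i+\sum_jf_j\,\eta_j,
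\qquad\omega_i\in\Omega_{P/k},\quad\eta_j\in\Omega_{P/k}^{\oplus r}.
\end{equation}
Let $\rho$ be the projector of $\Omega_{P/k}$ given by
$\rho(du)=\sum(\de u/\de x_i)\,dx_i$. Replacing $\omega_i$ by
$\omega_i-\rho\omega_i+dx_i$ and $\eta_j$ by $\eta_j-\rho\eta_j$, we may assume
that $\rho\omega_i=dx_i$.

By Popescu's theorem, \eqref{eq:df} is the image of an identity
$d\tilde f=\sum\tilde q_i\tilde\omega_i+\sum\tilde f_j\tilde\eta_j$ on a smooth
affine $k$-scheme $W$, under a homomorphism $\cO(W)\to P$. This homomorphism
is a holomorphic germ $g:(\C^N,0)\to W(\C)$ with $g^*\tilde f=f$ and
$g^*\tilde\omega_i=dx_i$. So $g$ is an immersion, and the common kernel of the
$\tilde\omega_i$ is a subbundle complementary to its image. Let
$\theta_1,\dots,\theta_q$ be a local frame of this subbundle. These vector
fields preserve the ideal $(\tilde f)$, and so do their flows. Therefore
\[
(x,s)\longmapsto\exp(s_1\theta_1)\cdots\exp(s_q\theta_q)\,g(x)
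\]
identifies $(K,0)\times(\C^q,0)$ with a germ of the scheme $\{\tilde f=0\}$.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

We begin with three lemmas on complex tori. A torus $T$ has a smallest
subtorus $B$ such that $Q=T/B$ is an abelian variety; $Q$ is the
\emph{algebraic reduction} of $T$. If $E$ is a finite dimensional vector
space, then $G\times E\to T$ is an affine bundle, and we compactify it to a
projective bundle.

\begin{lem}\label{lem:ueno}
Let $\Sigma\subset G\times E$ be an irreducible analytic subset whose closure
$\overline\Sigma$ in the compactification is analytic. Suppose that the image
of $\Sigma$ in $T$ lies in no coset of a proper subtorus. If $Q=T/B$ is the
algebraic reduction, then $\Sigma$ is invariant under $G_B$, and $\Sigma/G_B$
is an algebraic subvariety of $G_Q\times E$.
\end{lem}

\begin{proof}
Let $S$ be the stabilizer of $\Sigma$ in the group $G\times E$, and
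$\mathfrak s\subset H\oplus E$ its Lie algebra. For $p\in\Sigma$, let
$\gamma_m(p)$ be the $m$-th infinitesimal neighbourhood of $0$ in $\Sigma-p$,
viewed as a point of a Grassmannian. Locally over $T$, the ideal of $\Sigma$
is generated by functions that are polynomial on the fibres. Hence $\gamma_m$
is meromorphic on $\overline\Sigma$. Its generic rank is constant for large
$m$; fix such an $m$.

Along the local fibre of $\gamma_m$ through a very general point $p$, all the
maps $\gamma_{m'}$ are constant. If $p'$ is in this local fibre, the germs of
$\Sigma$ at $p$ and $p'$ are therefore translates, so $p'-p\in S$ by
irreducibility. Conversely, $\gamma_m$ is constant on the orbits of $S$. So
the local fibre is open in $p+S$. It is also open in a compact subvariety of
$\overline\Sigma$. It follows that the identity component of $S$ maps onto a
subtorus $B_1\subset T$.

The map $\overline\Sigma\to T/B_1$ is constant on the components of the general
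fibre of $\gamma_m$. So it factors meromorphically through the Stein
factorization of $\gamma_m$, which is projective. Its image is then Moishezon
and generates $T/B_1$. Hence $T/B_1$ is an abelian variety and $B\subset B_1$.

The fibres of $\Sigma\to T$ are algebraic. Thus, if $u\in F\times E$ stabilizes
$\Sigma$, so does $\C u$. The preimage of $B_1$ in $S$ therefore maps onto
$B_1$ with connected kernel, and its fundamental group maps onto
$\Lambda_{B_1}$. This means that $\Lambda_{B_1}\subset\mathfrak s$. Hence
$H_{B_1}\subset\mathfrak s$ and $G_B\subset S$.

Finally, $G\times E\to G_Q\times E$ extends meromorphically to the
compactifications, and the second one is projective. So $\Sigma/G_B$ is
algebraic, by the theorems of Remmert and Chow.
\end{proof}

A \emph{$\delta$-connection} on a vector space is an additive endomorphism
$\nabla$ with $\nabla(ch)=\delta(c)h+c\nabla h$. It acts on vector valued power
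series coefficient by coefficient.

\begin{lem}\label{lem:manin}
Let $Q$ be an abelian variety and $\delta\in\Der(\C)$. There are a
$\delta$-connection $\nabla_Q$ on $H_Q$ and an additive map
$\lambda_Q:H_Q\to H_Q$, functorial in $Q$ and linear in $\delta$, with the
following properties.
\begin{enumerate}
\item $\lambda_Q=0$ on $F_Q$, and $\lambda_Q=\nabla_Q$ on $\Lambda_Q$.
\item Let $s_i$ be \'etale coordinates on a Zariski open subset of $G_Q$, and
write the invariant $H_Q$-valued form as $\sum b_i\,ds_i$. Let $\alpha$ be a
holomorphic map to $H_Q$ such that $\psi=\exp\alpha$ takes values in this open
subset. Then there is a holomorphic map $h$ such that, for all $y$,
\[
\nabla_Q(\alpha_y)-\lambda_Q(\alpha(y))
=\sum_i(b_i\circ\psi)_y\;\delta\bigl((s_i\circ\psi)_y\bigr)+h_y .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The algebraic variety $G_Q$ has trivial tangent bundle and satisfies
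$H^0(G_Q,\cO)=\C$ and $H^1(G_Q,\cO)=0$ \cite{Co,La}. So $\delta$ extends to a
unique derivation $D$ of $\cO_{G_Q}$ that preserves the ideal of the origin.
It commutes with every homomorphism between universal extensions, because the
difference is a regular vector valued function vanishing at the origin. In
particular, $D$ is compatible with the group law. Hence it preserves the space
$H_Q^\vee$ of additive formal functions at the origin. Let $\nabla_Q$ be the
dual connection.

Let $R$ be a $\C$-algebra with a derivation $\delta_R$ extending $\delta$. For
$\psi\in G_Q(R)$, the map $\delta_R\psi^*-\psi^*D$ is a $\C$-linear derivation,
that is, an element $\Ld(\psi)\in H_Q\otimes R$. It is additive in $\psi$. If
$v$ is a power series without constant term, then $\Ld(\exp v)=\nabla_Qv$. For
$v\in H_Q$, put
\[
\lambda_Q(v)=\nabla_Qv-\Ld(\exp v).
\]
The left hand side in (2) is then $\Ld(\psi_y)$, so (2) holds with
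$h=-\sum(b_i\,Ds_i)\circ\psi$.

Clearly $\lambda_Q=\nabla_Q$ on $\Lambda_Q$. If $u\in F_Q$, then $\exp(su)$ is a
point of $G_Q(\C[s])$. With $\delta_R(s)=0$, the polynomial $\Ld(\exp su)$ has
the expansion $s\nabla_Qu$ at the origin. Setting $s=1$ gives $\lambda_Q(u)=0$.
\end{proof}

We now extend $\lambda_Q$ to an arbitrary torus $T$. Let
$\cA\subset\End(\Lambda\otimes\Q)$ be the smallest $\Q$-subalgebra such that
$\cA\otimes\R$ contains the complex structure. A finite dimensional
$\cA$-module defines a torus up to isogeny. By the minimality of $\cA$,
submodules correspond to subtori and module maps to rational homomorphisms. An
element
\[
\lambda\in\cA\otimes_\Q\Hom_\Q(\R,\C)
\]
defines an additive map $H\to H/F=\Lambda\otimes\R\to\Lambda\otimes\C=H$, and
likewise for every $\cA$-module. We call the pair $(\delta,\lambda)$
\emph{admissible} if $\lambda$ acts as $\lambda_Q$ on every simple
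$\cA$-module whose torus $Q$ is an abelian variety. We then denote by $\nabla$
the $\delta$-connection on $H$ that equals $\lambda$ on $\Lambda$.

\begin{lem}\label{lem:adm}
\leavevmode
\begin{enumerate}
\item The admissible pairs form a vector space, which maps onto $\Der(\C)$.
\item For an admissible pair, $\lambda$ and $\nabla$ preserve $H_B$ for every
subtorus $B$. They induce $\lambda_Q$ and $\nabla_Q$ on every subquotient $Q$
that is an abelian variety.
\item An admissible pair on $T_1\times T_2$ restricts to admissible pairs on
the factors, and every admissible pair on $T_2$ is obtained in this way.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q_0$ be the sum of the simple $\cA$-modules that define abelian varieties,
one from each isomorphism class, and let $\mathfrak a$ be its annihilator. By
the density theorem, $\cA/\mathfrak a$ is the commutant of $\End(Q_0)$. By
functoriality, $\lambda_{Q_0}$ lies in
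$(\cA/\mathfrak a)\otimes\Hom_\Q(\R,\C)$. The admissible $\lambda$ are exactly
its lifts. This gives (1).

Subtori are submodules. By Poincar\'e reducibility, a subquotient that is an
abelian variety is a direct summand of a power of $Q_0$. This gives (2).

In (3), the algebra $\cA$ of the product maps onto the algebra $\cA_2$ of
$T_2$, and $\mathfrak a$ maps into $\mathfrak a_2$. The quotient of $\cA_2$ by
the image of $\mathfrak a$ is semisimple, and all its simple modules define
abelian varieties. So $\mathfrak a$ maps onto $\mathfrak a_2$, and (3) follows.
\end{proof}

Fix an admissible pair on $T$. For a $\C$-algebra $R$, the formula
\[
\iota:H\otimes_\C R\longrightarrow H\otimes_\C R^\delta,\qquad
\iota(h\otimes u)=h\otimes u+\nabla h\otimes\eps u,
\]
gives a well defined $R$-linear map. Given $T_A$, the submodule generated by
$\iota(F_A)$ defines a lift $T_A^\delta$ of $T_A$ to $A^\delta$.

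Let $X_A$ be a deformation of a manifold $X$, let $a_A:X_A\to T_A$ be an
$A$-morphism with reduction $a:X\to T$, and let $Z_A\subset X_A$ be a closed
subspace with ideal $\mathcal I$. At a point $y\in X$, put
$R=\widehat\cO_{X_A,y}$. The map $a_A$ is given by an element
$\alpha\in H\otimes R$, unique modulo $\Lambda+R\,F_A$. The \emph{canonical
formal lift at $y$} consists of the formally smooth $A^\delta$-algebra
$R^\delta$, the ideal $\mathcal IR^\delta$, and the map to $T_A^\delta$ given by
\[
\iota(\alpha)-\eps\,\lambda(\alpha(y)).
\]
It does not depend on the choice of $\alpha$, since $\lambda=0$ on $F$ and
$\lambda=\nabla$ on $\Lambda$.

A lift of $(X_A,a_A,Z_A)$ to $A^\delta$, with codomain $T_A^\delta$, is
\emph{canonical} if its completion at every point is isomorphic, as a lift, to
the canonical formal one. If $Z_A$ is flat over $A$, then the subspace in a
canonical lift is flat over $A^\delta$, because this holds on completions.

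\begin{thm}\label{thm:lift}
If $a:X\to T$ is generically finite onto its image, then $(X_A,a_A,Z_A)$ has a
canonical lift, unique up to a unique isomorphism.
\end{thm}

\begin{proof}
\emph{Step 1: local description.} Write $A=\C[[t]]/I$, with $I$ generated by
polynomials, and choose vectors $u_j\in H[t]$ generating $F_A$. Near
$y_0\in X$, write $X_A=U\times\Spec A$, with coordinates $z$ on $U$. We
identify $y\in U$ with $(y,0)$, and let $P$ be the ring of germs at $y_0$ of
holomorphic functions of $(z,t)$. The map $a_A$ is induced by some
$\alpha\in H\otimes P$, which we choose with $\alpha(z,0)\in\overline F$. Let
$f=(f_1,\dots,f_r)$ generate the ideal $J\supset IP$ of $Z_A$ in $P$.

A lift in which the subspace is flat over $\C[\eps]$ is given locally by
$\alpha+\eps b$ and $(f+\eps g)$ on $U\times\Spec A^\delta$. Its isomorphism
class determines, and is determined by, the class of $(b,g)$ in
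\[
N=\bigl((H\otimes P)\oplus P^r\bigr)/\cR .
\]
Here $\cR$ is generated by $(H\otimes IP)\oplus JP^r$, by the $(u_j,0)$, and by
the $(\de\alpha/\de z_i,\de f/\de z_i)$. We also write $N$ and $\cR$ for the
corresponding coherent sheaves near $y_0$. The same description holds after
completion. By \eqref{eq:twist}, the canonical formal lift at $y$ has class
\[
\beta_y=\bigl(\nabla(\alpha_y)-\lambda(\alpha(y)),\ \delta(f_y)\bigr)
\in\widehat N_y .
\]

Since $N_y\subset\widehat N_y$, any two canonical lifts are locally isomorphic.
An automorphism of a lift is a section of $\Theta_{X_A/A}$ killed by $da_A$.
It vanishes where $a$ is an immersion, hence everywhere. So local canonical
lifts glue uniquely. It remains to prove that the family $(\beta_y)$ is
\emph{holomorphic} near $y_0$, that is, it is the family of germs of a section
of $N$.

\smallskip
\emph{Step 2: reduction to a compact subvariety.} Embed $N$ in a direct sum of
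coprimary quotients. It suffices to show that the image of $\beta$ in each of
them is holomorphic. Indeed, the resulting section of the direct sum lies in
$\widehat N_y$ for all $y$, hence in $N$. Fix such a quotient $M$, with
associated prime $\p$.

The sheaf $N$ contains the restriction of the coherent sheaf
\[
\bigl(a_A^*\Theta_{T_A/A}\oplus\mathcal Hom(\mathcal I,\cO_{Z_A})\bigr)
\big/\Theta_{X_A/A},
\]
which is defined on all of $X_A$. By means of the relations among the $f_i$,
the quotient embeds in a direct sum of copies of $\cO_{Z_A}$. The associated
subvarieties of a coherent sheaf on $X_A$ are closed in $X$. Hence $V(\p)$ is a
local branch of a \emph{compact} irreducible subvariety $W\subset X$.

Let $B'$ be the subtorus generated by $a(W)-a(y_0)$, and let $Q=B'/B$ be its
algebraic reduction. Put $h_0=\alpha(y_0)$. By our choice of $\alpha$, we have
$\alpha(y)\in h_0+H_{B'}$ for $y\in V(\p)$.

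\smallskip
\emph{Step 3: the variety of jets.} A \emph{presentation} at $y\in W$ consists
of:
\begin{itemize}
\item an $A$-isomorphism $\widehat\cO_{X_A,y}\cong A[[w]]$;
\item a series $\alpha'\in H[[w,t]]$ inducing $a_A$, with
$\alpha'(0)\in h_0+H_{B'}$;
\item an $r$-tuple $f'$ of elements of the ideal of $Z_A$ in $\C[[w,t]]$.
\end{itemize}
Let $\m=(w,t)$ and fix $m\ge1$. The truncation of $(\alpha'-h_0,f')$ defines a
point of $G_{B'}\times E$, where
\[
E=(H\otimes\m/\m^m)\oplus(\C[[w,t]]/\m^m)^r .
\]
Let $\Sigma$ be the closure of the set of all these points.

Near any point of $W$, all presentations are obtained from the Taylor
expansions of holomorphic data, as in Step~1, by three operations:
\begin{itemize}
\item a change of coordinates $w\mapsto w'(w,t)$;
\item adding to $\alpha$ an element of the module generated by $H\otimes I$ and
the $u_j$, with constant term in $H_{B'}$;
\item multiplying a system of generators of the ideal by a matrix.
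\end{itemize}
Modulo $\m^m$, these operations are parametrized by an irreducible algebraic
variety, and they are algebraic on the fibres over $B'$. By Remmert's theorem,
the truncated presentations therefore have an irreducible analytic closure in
the pull-back to $W$ of the compactification of $G_{B'}\times E$. Since $W$ is
compact, the image of this closure is analytic too. So Lemma~\ref{lem:ueno}
applies: $\Sigma$ is $G_B$-invariant and $\Sigma/G_B$ is algebraic.

For $y\in V(\p)$, let $p(y)\in\Sigma$ be the truncation of
$(\alpha_y-h_0,f_y)$. The operations with an invertible $r\times r$ matrix form
a connected group $\mathcal K$ acting on $\Sigma$. The map
$V(\p)\times\mathcal K\to\Sigma$ has generic rank $\dim\Sigma$, and it is
equivariant. So, for general $y$, the point $p(y)$ is smooth on $\Sigma$, and
the tangent space is spanned by the directions of $\mathcal K$ and of $V(\p)$.
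All these directions belong to $\widehat\cR_y$. Thus, modulo $\m^m$,
\begin{equation}\label{eq:tangent}
H_B\oplus0\ \subset\ T_{p(y)}\Sigma\ \subset\ \widehat\cR_y
\qquad\text{for general }y\in V(\p).
\end{equation}
These are rank conditions on matrices of holomorphic functions of $y$, so they
also hold over the fraction field $L$ of $P/\p$. They hold for every $m$. By
Krull's theorem and Lemma~\ref{lem:test}, \emph{the subspace $H_B$ maps to zero
in $M$}.

\smallskip
\emph{Step 4: holomorphy.} We can now compute modulo $H_B$. Choose vectors
$e_j$ forming a basis of a complement of $H_Q$ in $H/H_B$, and write
\[
\alpha-h_0\equiv\alpha_Q+\sum_jc_je_j,\qquad
\alpha_Q\in H_Q\otimes P,\quad c_j\in\p .
\]
Put $\psi=\exp\alpha_Q$, and choose $s_i,b_i$ as in Lemma~\ref{lem:manin}.
Define
\[
\kappa=\Bigl(\sum_i(b_i\circ\psi)\,d(s_i\circ\psi)+\sum_je_j\,dc_j,\ \ df\Bigr)
\in M\otimes_P\Omega_{P/\Q}.
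\]
The assignment $u\mapsto(\delta(u_y))_{y\in U}$ is a derivation from $P$ to the
module of germs at $y_0$ of arbitrary families of formal series. Let
$\kappa(\delta)$ be the family obtained by evaluating $\kappa$ on it.

For $y\in V(\p)$ we have $c_j(y)=0$. So, by Lemma~\ref{lem:adm}(2), the first
component of $\beta_y$ is congruent to
\[
\nabla h_0-\lambda(h_0)
+\nabla_Q(\alpha_{Q,y})-\lambda_Q(\alpha_Q(y))
+\sum_j\bigl(\delta(c_{j,y})\,e_j+c_{j,y}\nabla e_j\bigr).
\]
By Lemma~\ref{lem:manin}(2), the family $\beta-\kappa(\delta)$ is therefore
holomorphic in $M$.

We claim that
\begin{equation}\label{eq:kappa}
\kappa-\sum_l\Bigl(\frac{\de\alpha}{\de t_l},\frac{\de f}{\de t_l}\Bigr)dt_l=0
\qquad\text{in }M\otimes_P\Omega_{P/\C}.
\end{equation}
We apply Lemma~\ref{lem:test} with $k=\C$. The derivation $\de/\de t_l$ sends
the left hand side to zero, and $\de/\de z_i$ sends it to the class of
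$(\de\alpha/\de z_i,\de f/\de z_i)\in\cR$.

Now let $\de\in\Der_\C(L)$. Since $t_l\in\p$, the derivation $\de\circ\tau$
kills $t_l$. The map $y\mapsto p(y)$ defines an $L$-point $\bar p$ of the
\emph{algebraic} variety $\Sigma/G_B$. Hence $\de\bar p$ is an $L$-valued
tangent vector to this variety. In $G_Q(L[[w,t]])$ we have
\[
\tau\psi=\psi|_{V(\p)}+\exp\bigl(\tau\alpha_Q-\alpha_Q|_{V(\p)}\bigr).
\]
It follows that, in the invariant trivialization of the tangent bundle,
$\de\bar p$ equals $\kappa(\de\circ\tau)$ modulo $H_B\otimes L[[w,t]]$ and
modulo $\m^m$. By \eqref{eq:tangent}, $\kappa(\de\circ\tau)$ vanishes in
$M\otimes L[[w,t]]$ modulo $\m^m$. Since $m$ is arbitrary, it vanishes. This
proves \eqref{eq:kappa}.

By \eqref{eq:kappa}, we can write $\kappa$ in $M\otimes\Omega_{P/\Q}$ as a
finite sum
\[
\kappa=\sum_ln_l\,dt_l+\sum_in_i'\,d\zeta_i,\qquad
n_l,n_i'\in M,\quad\zeta_i\in\C .
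\]
Hence $\kappa(\delta)=\sum\delta(\zeta_i)\,n_i'$ is holomorphic, and so is the
image of $\beta$ in $M$.
\end{proof}

\begin{cor}\label{cor:main}
Let $X$ and $Y$ be compact K\"ahler manifolds of maximal Albanese dimension,
$Z\subset X$ a closed complex subspace and $\varphi:X\to Y$ a holomorphic map.
The Kuranishi spaces of $X$, of $(X,Z)$ and of $\varphi$ are stably defined
over $\Q$, hence algebraic. The Kuranishi space of $\varphi$ with fixed
codomain is algebraic.
\end{cor}

\begin{proof}
The Kuranishi family of a manifold is formally versal at all points near the
origin \cite{Fl}. For pairs and for graphs of maps, take the relative Douady
space \cite{Pou} over the Kuranishi spaces of the manifolds that are allowed
to vary. In each case we get a germ $K$ that is formally versal at all nearby
points, and is the product of the Kuranishi space by a smooth germ. The nearby
manifolds are again K\"ahler and of maximal Albanese dimension. By
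Proposition~\ref{prop:criterion}, it suffices to lift to $A^\delta$ every
deformation over $A$ of every nearby object. We must do this for all $\delta$
in the first three cases. In the last case we must do it for $\delta$ in a
subspace of finite codimension depending only on $Y$.

Let $X_A$ be a deformation of $X$. By the degeneration of the Hodge spectral
sequence, $H^0(X_A,\Omega^1_{X_A/A})$ consists of closed forms and is a direct
summand of $H^1(X,\C)\otimes A$ lifting $H^{1,0}(X)$ \cite[\S5]{De}. Let $F_A$
be its annihilator. Integration from a section gives a deformation
$a_A:X_A\to T_A$ of the Albanese map. So Lemma~\ref{lem:adm}(1) and
Theorem~\ref{thm:lift} settle the cases of $X$ and of $(X,Z)$.

Next, let $\varphi_A:X_A\to Y_A$ be a deformation of $\varphi$. Choose an
admissible pair on the product of the two Albanese tori. By
Lemma~\ref{lem:adm}(3), it defines canonical lifts $X'$ of $X_A$ and $Y'$ of
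$Y_A$. Since $\lambda$ is additive, $X'\times_{A^\delta}Y'$ is a canonical lift
of $X_A\times_AY_A$. Apply Theorem~\ref{thm:lift} to the graph of $\varphi_A$.
By uniqueness, the graph lifts to a subspace of $X'\times_{A^\delta}Y'$, flat
over $A^\delta$. This subspace projects isomorphically onto $X'$, so it is the
graph of a lift of $\varphi_A$.

Finally, fix $Y$. For $A=\C$, an admissible pair on the Albanese torus of $Y$
defines a canonical first order deformation of $Y$. Its class
$\xi(\delta,\lambda)\in H^1(Y,\Theta_Y)$ is linear in $(\delta,\lambda)$,
because $\beta$ and the first order variation of $F$ are linear. Let $\cD$ be
the image of $\ker\xi$ in $\Der(\C)$; it has finite codimension. For
$\delta\in\cD$, choose $\lambda$ with $\xi(\delta,\lambda)=0$ and extend it to
the product of the Albanese tori, by Lemma~\ref{lem:adm}(3). The canonical
lift of $Y\times\Spec A$ is the pull-back of that of $Y$ along
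$\C^\delta\to A^\delta$, so it is trivial. The previous construction then
lifts $\varphi_A$ with fixed codomain.
\end{proof}

\begin{rem}\label{rem:end}
For the Kuranishi space of $X$ alone, it is enough that a finite \'etale cover
of $X$ have maximal Albanese dimension. Indeed, the obstruction to lifting
$X_A$ to $A^\delta$ lies in $H^2(X_A,\Theta_{X_A/A})$, and pull-back to the
cover is injective on this space.

In Theorem~\ref{thm:lift}, generic finiteness is used only to glue. For an
arbitrary compact K\"ahler manifold, canonical lifts still exist locally and
are locally isomorphic, and the obstruction to gluing them lies in
$H^2(X_A,\ker da_A)$. We do not know whether its image in
$H^2(X_A,\Theta_{X_A/A})$ always vanishes.
\end{rem}

\end{document}
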